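\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\Sing}{\operatorname{Sing}}

\title{Regularity of nonlocal minimal partitions\\ without the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study minimizers of the nonlocal partition energy
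\[
\iint\frac{\sigma(u(X),u(Y))}{|X-Y|^{N+s}}\,dX\,dY,\qquad u:\R^N\to\{1,\dots,m\},\quad s\in(0,1),
\]
for arbitrary positive surface tensions $\sigma$. We prove that flat minimizers consist of two phases separated by a $C^{1,\alpha}$ graph if and only if $\sigma$ avoids finitely many hypersurfaces, which are determined by a one-dimensional problem. For almost every configuration of wells of a fractional Allen--Cahn system, it follows that the limiting minimal partitions have locally finite area and a singular set of dimension at most $N-2$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The problem}

This article concerns partitions of $\R^N$, $N\ge2$, which minimize a nonlocal surface energy. A partition is a measurable map $u:\R^N\to\cA=\{1,\dots,m\}$, and its energy in an open set $A$ is
\begin{equation}\label{energy}
P(u;A)=\frac12\iint_{C_A}\frac{\sigma(u(X),u(Y))}{|X-Y|^{N+s}}\,dX\,dY,\qquad C_A=(A^c\times A^c)^c .
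\end{equation}
Here $s\in(0,1)$. The surface tensions $\sigma(i,j)=\sigma_{ij}$ range over the set $\cS$ of symmetric matrices with $\sigma_{ii}=0$ and $\sigma_{ij}>0$ for $i\ne j$.

The classical energy of immiscible fluids is lower semicontinuous only under the triangle inequality $\sigma_{ij}\le\sigma_{ik}+\sigma_{kj}$. By contrast, \eqref{energy} has minimizers for every $\sigma\in\cS$. This larger class occurs naturally. Gabard and Millot \cite{GM} showed that minimizers of Allen--Cahn systems driven by $(-\Delta)^{s/2}$, with distinct wells $p_1,\dots,p_m\in\R^d$, converge to minimizers of \eqref{energy} with
\begin{equation}\label{wells}
\sigma_{ij}=|p_i-p_j|^2 .
\end{equation}
The triangle inequality then fails as soon as three wells form an obtuse angle. They suggested that a regularity theory for \eqref{energy} should need no hypothesis beyond $\sigma\in\cS$.

The basic question of such a theory is the following. Suppose that a minimizer is close in measure to two phases $a,b$ separated by a hyperplane. Must it consist, in a smaller ball, of these two phases alone, separated by a regular graph? We answer this for all $N$, $s$, $m$ and $\sigma$. There is a threshold $\sigma^*_{ab}$, depending on $s$ and on the other entries of $\sigma$ but not on $N$, such that the answer is positive when
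\begin{equation}\label{sub}
\sigma_{ab}<\sigma_{ab}^* .
\end{equation}
Above the threshold there is no such minimizer, and at the threshold the answer is negative.

The range \eqref{sub} contains matrices for which a chain of intermediate phases has smaller total tension than the direct interface (Remark~\ref{example}). For these, the coarea argument that would reduce the problem to two phases is unavailable, and so is the comparison principle. We work with minimality alone. Condition \eqref{sub} turns out to be a strict quasiconvexity property of the flat interface. From it we derive a Caccioppoli inequality with a tail, which controls the tilt of the interface and the foreign phases together.

\subsection{Background}

The regularity theory of classical partitions goes back to Almgren \cite{Alm}. The role of the triangle inequality was clarified in \cite{AB,Wh}, and White \cite{Wh} and Leonardi \cite{Leo} excluded foreign phases from flat interfaces under its strict form.

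For $m=2$, \eqref{energy} is the fractional perimeter. The flatness theorem is then due to Caffarelli, Roquejoffre and Savin \cite{CRS}, whose proof uses viscosity methods; see \cite{CG,DSVV} for almost minimizers. Wang and Wang \cite{WW} recently treated stationary surfaces by a variational blow-up. For partitions, Colombo and Maggi \cite{CM} proved partial regularity for equal tensions, and Cesaroni and Novaga \cite{CN} studied additive tensions, mainly for three phases in the plane.

The work closest to ours is \cite{GM}. For the matrices \eqref{wells}, it shows that interfaces have Minkowski codimension one, extending \cite{MSW}. It also gives partial regularity of minimizers for nearly equal tensions and for three phases, where a reversed triangle inequality is allowed. Dipierro, Valdinoci and Vaughan \cite{DVV} showed that, in the latter situation, a thin layer of the third phase lowers the energy. The limit $s\to1$ is studied in \cite{DVV,GM2}.

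Our proof borrows several ideas. The linearization scheme is that of De Giorgi and Almgren. The derivation of a Caccioppoli inequality by splitting a minimizer into two maps and filling the hole follows Evans \cite{Ev}; for nonlocal minimizers, Caccioppoli inequalities with tails were developed by Cozzi \cite{Co}. We also use the null Lagrangian of Cabr\'e \cite{Ca} and Pagliari \cite{Pa}, slicing by lines as in Ludwig \cite{Lu}, and a form of the vertical rearrangement of Cozzi and Lombardini \cite{CL}.

\subsection{Definitions}

\begin{definition}
Let $\Omega$ be open and $\Lambda\ge0$. A partition $u$ is a \emph{$\Lambda$-minimizer} in $\Omega$ if, for every open $A\Subset\Omega$, we have $P(u;A)<\infty$ and
\begin{equation}\label{min}
P(u;A)\le P(v;A)+\Lambda|\{u\ne v\}|\qquad\text{whenever $v=u$ outside $A$.}
\end{equation}
A \emph{minimizer} is a $0$-minimizer. The \emph{interface} $\Sigma(u)$ consists of the points of $\Omega$ having no neighbourhood in which $u$ is a.e.\ constant. A point of $\Sigma(u)$ is \emph{regular} if, near it and in suitable coordinates, $u$ takes one value below and another value above a $C^1$ graph. The remaining points of $\Sigma(u)$ form the relatively closed set $\Sing(u)$.
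\end{definition}

\begin{definition}
Fix two phases $a\ne b$. A \emph{profile} is a measurable map $w:\R\to\cA$ equal to $a$ near $-\infty$ and to $b$ near $+\infty$. The \emph{step} $w_\gamma$ equals $a$ on $(-\infty,\gamma)$ and $b$ on $(\gamma,\infty)$. Using \eqref{energy} in dimension one, set
\[
J(w)=P(w;A)-P(w_0;A),
\]
where $A$ is any bounded open interval outside which $w=w_0$. The pair $(a,b)$ is
\begin{itemize}
\item \emph{stable} if $J(w)>0$ for every profile which is not a step;
\item \emph{unstable} if $J(w)<0$ for some profile;
\item \emph{critical} otherwise.
\end{itemize}
The matrix $\sigma$ is \emph{noncritical} if no pair is critical.
\end{definition}

We write $X=(x,t)\in\R^{N-1}\times\R$ and denote the flat partition by $u_0(x,t)=w_0(t)$.

\subsection{Main Results}

Our first result holds for every $\sigma\in\cS$.

\begin{theorem}[\textbf{Flat minimizers}]\label{thm1}
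Let $a\ne b$ and $\alpha\in(0,s)$. There are $\ve_0,C>0$, depending only on $N,s,\sigma,\alpha$, with the following properties.
\begin{enumerate}
\item[(i)] Let $(a,b)$ be stable, and let $u$ be a $1$-minimizer in $B_1$ with
\begin{equation}\label{flat}
|\{u\ne u_0\}\cap B_1|\le\ve_0 .
\end{equation}
Then $u(x,t)=w_0(t-g(x))$ a.e.\ in $B_{1/2}$, where $\|g\|_{C^{1,\alpha}(\{|x|<1/2\})}\le C$.
\item[(ii)] If $(a,b)$ is unstable, no $1$-minimizer in $B_1$ satisfies \eqref{flat}.
\item[(iii)] If $(a,b)$ is critical, then for every $\ve>0$ there is a minimizer in $\R^N$ which equals $u_0$ for $|t|>\ve$ and whose interface contains two distinct horizontal hyperplanes.
\end{enumerate}
\end{theorem}

The second result locates the three cases. Let $\underline\sigma_{ab}$ be the least value of $\sum_{l=1}^k\sigma_{i_{l-1}i_l}$ over chains of distinct phases $a=i_0,i_1,\dots,i_k=b$ with $k\ge2$. Let $\overline\sigma_{ab}$ be the least value over such chains with $k=2$.

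\begin{theorem}[\textbf{The critical tensions}]\label{thm2}
Let $m\ge3$. There is a concave function $\sigma^*_{ab}$ of the entries other than $\sigma_{ab}=\sigma_{ba}$, with
\[
\underline\sigma_{ab}\le\sigma^*_{ab}\le\overline\sigma_{ab},
\]
such that $(a,b)$ is stable, critical or unstable according as $\sigma_{ab}$ is less than, equal to or greater than $\sigma_{ab}^*$. Moreover:
\begin{enumerate}
\item[(i)] the noncritical matrices form an open subset of $\cS$ of full measure;
\item[(ii)] a matrix satisfying the triangle inequality is noncritical if and only if the inequality is strict for all triples of distinct phases;
\item[(iii)] the matrix \eqref{wells} is noncritical for all distinct wells if $d=1$, and for almost every $(p_1,\dots,p_m)\in(\R^d)^m$ if $d\ge2$.
\end{enumerate}
For $m=2$ the only pair is stable.
\end{theorem}

Together with the monotonicity formula, Theorem~\ref{thm1} gives partial regularity.

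\begin{theorem}[\textbf{Partial regularity}]\label{thm3}
Let $\sigma$ be noncritical and of the form \eqref{wells}, and let $u$ be a $\Lambda$-minimizer in $\Omega$. Then $\Sigma(u)\setminus\Sing(u)$ is of class $C^{1,\alpha}$ for all $\alpha<s$, and $\Sing(u)$ has Hausdorff dimension at most $N-2$. Furthermore,
\begin{equation}\label{area}
\cH^{N-1}(\Sigma(u)\cap B_r(X))\le C(N,s,\sigma)\,r^{N-1}
\end{equation}
whenever $B_{4r}(X)\subset\Omega$ and $\Lambda r^s\le1$. If $N=2$ and $\Lambda=0$, singular points are isolated.
\end{theorem}

Noncriticality cannot be dropped from Theorem~\ref{thm3}: when three wells form a right triangle, a $\Lambda$-minimizer can have a singular set of positive $\cH^{N-1}$ measure (Proposition~\ref{fat}). We do not determine the size of the singular set of exact minimizers for critical $\sigma$. Nor do we remove \eqref{wells} from Theorem~\ref{thm3}, where it is used only to show that blow-ups are cones.

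\subsection{Plan of the paper}

Section~\ref{sec2} contains notation and standard estimates. In Section~\ref{sec3} we analyse the one-dimensional problem and prove Theorem~\ref{thm2}. The Caccioppoli inequality is proved in Section~\ref{sec4}, and it yields Theorem~\ref{thm1}(i) in Section~\ref{sec5}. Section~\ref{sec6} treats the unstable and critical cases, and Section~\ref{sec7} proves Theorem~\ref{thm3}.

\section{Preliminaries}\label{sec2}

\subsection{Notations}

\begin{itemize}
\item We put $n=N-1$. Balls in $\R^N$ are written $B_r(X)$ and balls in $\R^n$ are written $D_r(x)$. The centre is omitted when it is the origin.
\item We set $d\mu=|X-Y|^{-N-s}\,dX\,dY$. Since $s<1$, we have $\mu(A\times A^c)<\infty$ for balls and bounded cylinders $A$.
\item Maps that agree a.e.\ are identified, and $\sd(v,w)=|\{v\ne w\}|$.
\item Constants $C,c>0$, and those implicit in $\lesssim$ and $\asymp$, depend only on $N,s,\sigma$ and the H\"older exponent under consideration.
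\item If $u$ is a $\Lambda$-minimizer, then $u(X+r\,\cdot)$ is a $\Lambda r^s$-minimizer in the rescaled domain. A \emph{blow-up} of $u$ at $X$ is an a.e.\ limit of these maps along a sequence $r\to0$.
\item For a unit vector $\nu$, let $u_{X,\nu}(Y)=w_0((Y-X)\cdot\nu)$. The flatness of $u$, including its tail, is measured by the scale invariant quantity
\[
T(u;X,r,\nu)=r^s\int_{\{u\ne u_{X,\nu}\}}\frac{dY}{(r+|Y-X|)^{N+s}} .
\]
\end{itemize}

\subsection{Auxiliary Results}

We need two classical iteration lemmas \cite[Lemmas 6.1 and 7.1]{Gi}.

\begin{lemma}\label{iter}
\emph{(i)} Let $Z:[1,2]\to[0,\infty)$ be bounded, $\vartheta\in(0,1)$ and $\kappa,M>0$. If $Z(\rho_1)\le\vartheta Z(\rho_2)+M(\rho_2-\rho_1)^{-\kappa}$ for all $\rho_1<\rho_2$, then $Z(1)\le C(\vartheta,\kappa)M$.

\emph{(ii)} Let $V_j\ge0$ satisfy $V_{j+1}\le K^{j+1}V_j^{1+\kappa}$ with $K>1$ and $\kappa>0$. If $V_0\le c(K,\kappa)$, then $V_j\to0$.
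\end{lemma}

The linearized operator will be the following multiple of $(-\Delta)^{(1+s)/2}$ on $\R^n$:
\[
L\phi(x)=\mathrm{P.V.}\int_{\R^n}\frac{\phi(x)-\phi(y)}{|x-y|^{N+s}}\,dy .
\]
Its interior estimate is standard \cite[Chapters 1 and 2]{FR}: after subtracting the potential of the bounded right hand side, one is left with an $L$-harmonic function.

\begin{lemma}\label{linear}
Let $f\in L^1(\R^n)$ satisfy $|\int fL\phi\,dx|\le M\|\phi\|_{L^1}$ for all $\phi\in C_c^\infty(D_{1/2})$. Then, for every $\beta\in(0,s)$,
\[
\|f\|_{C^{1,\beta}(D_{1/4})}\le C(M+\|f\|_{L^1}).
\]
\end{lemma}

The monotonicity formula is due to \cite{CRS,MSW} for two phases and to \cite{GM} in general.

\begin{theorem}\label{mono}
Assume \eqref{wells} and let $u$ be a minimizer in $\R^N$. For $\xi=(X,z)$ with $z>0$, let $\tilde u(\xi)$ be the convolution of $X\mapsto p_{u(X)}$ with the Poisson kernel $c\,z^s(|X|^2+z^2)^{-(N+s)/2}$. Then $\Theta(r)=r^{s-N}\int_{\{|\xi|<r,\,z>0\}}z^{1-s}|\nabla\tilde u|^2d\xi$ is finite, and
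\[
\Theta(R)-\Theta(r)=2\int_{\{r<|\xi|<R,\,z>0\}}z^{1-s}\,\frac{|\xi\cdot\nabla\tilde u|^2}{|\xi|^{N+2-s}}\,d\xi .
\]
\end{theorem}

The last integral is scale invariant and converges at the origin. By Fatou's lemma, every blow-up of such a minimizer is homogeneous of degree zero.

\subsection{Basic estimates}

The next two lemmas are standard for fractional perimeters \cite{CRS}. We include the proofs because $\sigma$ is arbitrary.

\begin{lemma}\label{clear}
Let $N\ge1$, $i\in\cA$ and $\Lambda r^s\le1$. Suppose that, for every $\rho<r$, inequality \eqref{min} holds with $A=B_\rho(X)$ and $v=i$ in $A$. Then $P(u;B_\rho(X))\le C\rho^{N-s}$ for $\rho<r$, and
\[
|\{u\ne i\}\cap B_r(X)|\le c_0r^N\quad\Longrightarrow\quad u=i\ \text{ in }B_{r/2}(X).
\]
The constants $C,c_0>0$ are locally uniform in $\sigma\in\cS$.
\end{lemma}

\begin{proof}
Take $X=0$ and $r=1$. The first claim follows from $P(v;B_\rho)\lesssim\mu(B_\rho\times B_\rho^c)$. Let $A_\rho=\{u\ne i\}\cap B_\rho$. Only pairs with a point in $A_\rho$ are affected by the comparison, so \eqref{min} gives
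\[
\mu\big(A_\rho\times(B_\rho\setminus A_\rho)\big)\lesssim\mu(A_\rho\times B_\rho^c)+|A_\rho| .
\]
By the fractional isoperimetric inequality,
\[
|A_\rho|^{1-s/N}\lesssim\mu(A_\rho\times A_\rho^c)\lesssim\int_{A_\rho}(\rho-|Y|)^{-s}\,dY .
\]
Let $\rho_j=\frac12+2^{-j-1}$ and $V_j=|A_{\rho_j}|$. Integration over $\rho\in(\rho_{j+1},\rho_j)$ yields $V_{j+1}^{1-s/N}\lesssim2^jV_j$, and Lemma~\ref{iter}(ii) applies.
\end{proof}

\begin{lemma}\label{compact}
Let $u_k$ be $\Lambda_k$-minimizers in $B_R$, with $\Lambda_k\to\Lambda$. Then a subsequence converges a.e.\ in $B_R$. If $u_k\to u$ a.e.\ in $\R^N$, then $u$ is a $\Lambda$-minimizer in $B_R$.
\end{lemma}

\begin{proof}
By Lemma~\ref{clear}, the indicator functions of the phases are bounded in $W^{s,1}_{\rm loc}(B_R)$, which gives the subsequence. Let $v=u$ outside $B_r$, $r<R$, with $P(v;B_r)<\infty$. Set $v_k=v$ in $B_r$ and $v_k=u_k$ elsewhere. Since $\mu(B_r\times B_r^c)<\infty$, dominated convergence gives $P(v_k;B_r)\to P(v;B_r)$. Compare $u_k$ with $v_k$ and use Fatou's lemma.
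\end{proof}

Finally, distant values only affect the constant $\Lambda$. Suppose that $u=\hat u$ in $A$, and that $v,\hat v$ arise from $u,\hat u$ by the same modification on a set $M\subset A$. If the energies are finite, then directly from \eqref{energy},
\begin{equation}\label{far}
\big|[P(v;A)-P(u;A)]-[P(\hat v;A)-P(\hat u;A)]\big|\lesssim\mu(M\times\{u\ne\hat u\}).
\end{equation}

\section{The one-dimensional problem}\label{sec3}

\subsection{Relative energy and coercivity}

Fix $a\ne b$. Write $i\preceq j$ if $i=j$ or $(i,j)=(a,b)$. Put $e(i,j)=0$ if $i\preceq j$, and $e(i,j)=1$ otherwise. The relation $\preceq$ is transitive, so
\begin{equation}\label{trans}
e(i,k)\le e(i,j)+e(j,k).
\end{equation}
For $f:\cA\to\R$ with $f(b)-f(a)=\sigma_{ab}$, let
\[
\tau^f(i,j)=\sigma_{ij}-f(j)+f(i).
\]
This vanishes when $i\preceq j$, but it may change sign. We write $\tau=\tau^f$ for $f=\sigma_{ab}\chi$, where $\chi$ is the indicator function of $\{b\}$. Thus $|\tau|\lesssim e$.

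Let $N\ge1$, and let $u=u_0$ outside a ball $A$. Define
\[
\cI(u)=\iint_{\{X_N<Y_N\}}e(u(X),u(Y))\,d\mu,\qquad \cJ(u)=P(u;A)-P(u_0;A).
\]
In dimension one we write $I$ and $J$. For each $h$ with $h_N>0$ we have
\[
\int\big[\sigma(u(X),u(X+h))-\sigma(u_0(X),u_0(X+h))\big]dX=\int\tau^f(u(X),u(X+h))\,dX,
\]
because the integrands differ by $F(X+h)-F(X)$, where $F=f(u)-f(u_0)$ is integrable. Also $e\lesssim\sigma$. Hence $\cI(u)$ is finite if and only if $P(u;A)$ is, and in that case
\begin{equation}\label{null}
\cJ(u)=\iint_{\{X_N<Y_N\}}\tau^f(u(X),u(Y))\,d\mu .
\end{equation}
In particular, $J$ is translation invariant, vanishes on steps, and satisfies $J(w(\cdot/\lambda))=\lambda^{1-s}J(w)$. Note also that $I(w)=0$ only for steps.

We indicate the dependence on $\sigma$ by a subscript. For $I(w)<\infty$, the number $J_\sigma(w)$ is linear in $\sigma$. Therefore
\[
\cK=\{\sigma\in\cS:\ J_\sigma(w)\ge0\text{ for all profiles }w\}
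\]
is a relatively closed convex cone.

\begin{lemma}\label{coercive}
The following are equivalent:
\begin{enumerate}
\item[(i)] $(a,b)$ is stable;
\item[(ii)] $\sigma$ is an interior point of $\cK$;
\item[(iii)] there is $\delta>0$ such that $J(w)\ge\delta I(w)$ for all profiles.
\end{enumerate}
If they hold, then in every dimension, and for every $u$ equal to $u_0$ outside a bounded set,
\begin{equation}\label{qc}
\cJ(u)\ge\delta\,\cI(u).
\end{equation}
\end{lemma}

\begin{proof}
Clearly (iii) implies (i).

Assume (ii), and let $\mathbf 1\in\cS$ have all off-diagonal entries equal to one. Then $\sigma-2\delta\mathbf 1\in\cK$ for some $\delta>0$. Formula \eqref{null}, with $f(a)=0$, $f(b)=1$ and $f=\frac12$ elsewhere, shows that $J_{\mathbf 1}\ge I/2$. This gives (iii).

Suppose that (ii) fails, so that $\sigma_k\to\sigma$ for some $\sigma_k\in\cS\setminus\cK$. By the direct method, $J_{\sigma_k}$ has a minimizer $v_k$ among profiles equal to $w_0$ outside $(-1,1)$. By scaling, the minimum is negative. We cannot have $v_k=b$ on $(\frac12,1)$, since a dilation by $\frac43$ followed by a translation would then give an admissible profile of smaller energy. On the other hand, replacing $v_k$ by $b$ on $(1-\rho,1+\rho)$ is admissible for $\rho<1$. Lemma~\ref{clear}, and the same argument at $-1$, give
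\[
|\{v_k\ne b\}\cap(0,1)|\ge c_0,\qquad|\{v_k\ne a\}\cap(-1,0)|\ge c_0 .
\]
The energies $P(v_k;(-1,1))$ are bounded, so a subsequence converges a.e.\ to a profile $v$. It satisfies both inequalities, hence is not a step, and $J_\sigma(v)\le0$ by Fatou's lemma. Thus (i) fails.

To prove \eqref{qc}, we may assume $\cI(u)<\infty$. For a unit vector $\omega$ with $\omega_N>0$ and $Y\in\omega^\perp$, the map $u^{Y,\omega}(t)=u(Y+t\omega)$ is a profile. Polar coordinates in \eqref{null} give
\begin{equation}\label{slice}
\cJ(u)=\int_{\{|\omega|=1,\ \omega_N>0\}}\int_{\omega^\perp}J(u^{Y,\omega})\,dY\,d\omega ,
\end{equation}
and the same formula relates $\cI$ to $I$. Now apply (iii) on each line.
\end{proof}

\subsection{The threshold}

\begin{proof}[Proof of Theorem~\ref{thm2}]
If $w$ takes only the values $a$ and $b$, then $J(w)=2\sigma_{ab}I(w)$ by \eqref{null}. This settles $m=2$.

Let $m\ge3$ and suppose that $\sigma_{ab}\le\underline\sigma_{ab}$. Let $f(j)$ be the least total tension of a chain from $a$ to $j$, with $f(a)=0$. Then $f(b)=\sigma_{ab}$ and $\tau^f\ge0$, so $\sigma\in\cK$.

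Next, the profile with one layer of a third phase $c$, of unit thickness, has
\[
J=(\sigma_{ac}+\sigma_{cb}-\sigma_{ab})\int_0^\infty\min\{z,1\}\,z^{-1-s}\,dz ;
\]
compare \cite{DVV}. So $\sigma\notin\cK$ if $\sigma_{ab}>\overline\sigma_{ab}$.

Since $\cK$ is convex and relatively closed, it has the form $\{\sigma_{ab}\le\sigma_{ab}^*\}$ with $\sigma^*_{ab}$ concave and between the stated bounds. A finite concave function on an open convex set is continuous, so the interior of $\cK$ is $\{\sigma_{ab}<\sigma_{ab}^*\}$. Lemma~\ref{coercive} now gives the three cases, and (i) follows. Under the triangle inequality, $\sigma_{ab}\le\underline\sigma_{ab}=\overline\sigma_{ab}$, which proves (ii).

For (iii), let first $d=1$. If some well lies between $p_a$ and $p_b$, then $\sigma_{ab}>\overline\sigma_{ab}$. Otherwise every chain from $a$ to $b$ has a link spanning the interval between $p_a$ and $p_b$, and so $\sigma_{ab}<\underline\sigma_{ab}$.

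Let $d\ge2$ and fix $p_a\ne p_b$. Denote by $p_i^\perp$ the component of $p_i-p_a$ orthogonal to $p_b-p_a$. Outside a null set, $p_c^\perp\ne0$ for all $c\ne a,b$. Multiplying all these components by $\lambda>0$ gives an energy
\[
J_\lambda(w)=J^\parallel(w)+\lambda^2J^\perp(w),\qquad J^\perp(w)=\frac12\iint\frac{|p^\perp_{w(t)}-p^\perp_{w(t')}|^2}{|t-t'|^{1+s}}\,dt\,dt',
\]
where $J^\parallel$ does not depend on $\lambda$. Suppose that $(a,b)$ is critical for two values $\lambda_1<\lambda_2$. Take $w$, not a step, with $J_{\lambda_2}(w)=0$. Since $J_{\lambda_1}(w)\ge0$, we get $J^\perp(w)=0$. Then $w$ takes only the values $a,b$, and $J_{\lambda_2}(w)=2\sigma_{ab}I(w)>0$, a contradiction. Hence at most one $\lambda$ is critical, and we conclude by Fubini's theorem in polar coordinates.
\end{proof}

\begin{remark}\label{example}
The threshold need not equal either bound. Take four phases $a,c,c',b$ with
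\[
\sigma_{ac}=\sigma_{cc'}=\sigma_{c'b}=1,\qquad\sigma_{ac'}=\sigma_{cb}=\tfrac52,
\]
so that $\underline\sigma_{ab}=3$ and $\overline\sigma_{ab}=\frac72$. For $\sigma_{ab}=3$, let $f$ take the values $0,1,2,3$ on $a,c,c',b$. Then $\tau^f\ge0$, and $\tau^f$ is positive at $(c,b)$, $(a,c')$ and $(b,a)$. Thus $J$ vanishes only on steps, and $\sigma_{ab}^*>3$ for every $s$. For $\sigma_{ab}$ slightly above $3$ the interface is therefore stable, although the chain $a,c,c',b$ is cheaper and no $f$ makes $\tau^f$ nonnegative. On the other hand, unit layers of $c$ and $c'$ give $J=(3-\sigma_{ab})/(1-s)+O(1)$ as $s\to1$. Hence $\sigma^*_{ab}\to3$ in this limit.
\end{remark}

\section{Caccioppoli inequality}\label{sec4}

We now regard a partition as a map from $\R^n$ into the set of profiles. The first task is to compare the interaction of two profiles with that of two steps.

\subsection{Interaction of two profiles}

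The \emph{height} and the \emph{defect} of a profile $v$ are
\[
g(v)=\int_\R\big(\chi(w_0)-\chi(v)\big)\,dt,\qquad q(v)=\sd(v,w_{g(v)}).
\]
Thus $g(w_\gamma)=\gamma$ and $|g(v)|\le\sd(v,w_0)$. For profiles $v,w$ and $z>0$, set
\[
e_z(v,w)=\int_\R e(v(t),w(t+z))\,dt,\qquad\tau_z(v,w)=\int_\R\tau(v(t),w(t+z))\,dt .
\]
With $k_r(z)=(r^2+z^2)^{-(N+s)/2}$, let
\[
E_r(v,w)=\frac12\int_0^\infty\big[e_z(v,w)+e_z(w,v)\big]k_r(z)\,dz,
\]
and define $G_r$ in the same way with $\tau_z$ in place of $e_z$. Then $|G_r|\lesssim E_r$. If $u=u_0$ outside a bounded set and $u_x=u(x,\cdot)$, we have
\begin{equation}\label{columns}
\cI(u)=\iint E_{|x-y|}(u_x,u_y)\,dx\,dy,\qquad\cJ(u)=\iint G_{|x-y|}(u_x,u_y)\,dx\,dy,
\end{equation}
the second formula holding when $\cI(u)<\infty$. Finally, put
\begin{equation}\label{psi}
\Psi_r(\gamma)=\frac12\int_0^{|\gamma|}(|\gamma|-z)k_r(z)\,dz\asymp r^{-N-s}\min\{\gamma^2,r|\gamma|\}.
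\end{equation}

\begin{lemma}\label{pair}
Let $v,w$ be profiles, $r>0$ and $\gamma=g(w)-g(v)$.
\begin{enumerate}
\item[(i)] $E_r$ is Lipschitz in each argument with respect to $\sd$, with constant $Cr^{-n-s}$.
\item[(ii)] $E_r(v,w)\ge\Psi_r(\gamma)$, with equality if $v$ and $w$ are steps.
\item[(iii)] If $r\le q(v)$, then $E_r(v,w)\ge c\,q(v)^{2-N-s}$.
\item[(iv)] If $\beta=t_2-t_1$ satisfies $|\beta|\le r$, then
\[
\Big|G_r\big(v(\cdot-t_1),w(\cdot-t_2)\big)-G_r(v,w)-\frac{\sigma_{ab}\gamma\beta}{r^{N+s}}\Big|\lesssim\frac{\beta^2}{r^{N+s}}+\frac{|\beta|}{r}E_r(v,w).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $e_z$ is $1$-Lipschitz in each argument, and $\int_0^\infty k_r\,dz=Cr^{-n-s}$.

(ii) We have $e(i,j)\ge(\chi(i)-\chi(j))_+$ and
\begin{equation}\label{flux}
\int_\R\big[\chi(v(t))-\chi(w(t+z))\big]dt=\gamma-z .
\end{equation}
Hence $e_z(v,w)\ge(\gamma-z)_+$ and $e_z(w,v)\ge(-\gamma-z)_+$, with equality for steps.

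(iii) Write $q=q(v)$. By \eqref{trans}, $e_{2z}(v,v)\le e_z(v,w)+e_z(w,v)$. Since $k_r(z)\ge cq^{-N-s}$ for $0<z<q$, it suffices to prove
\begin{equation}\label{defect}
\int_0^{2q}e_z(v,v)\,dz\ge cq^2 .
\end{equation}
Let $F=\{v\ne a,b\}$ and $S=\{v=b\}$. Then
\[
|F|\le q\le|F|+|S\triangle(g(v),\infty)| .
\]
If $|F|\ge q/2$, the pairs with $t\in F$ and $t+z\notin F$ contribute at least $|F|(2q-|F|)\ge q^2/2$ to \eqref{defect}.

Otherwise $|S\triangle(g(v),\infty)|>q/2$. Let $\ell=q/6$, and let $\pi_j$ be the proportion of $(j\ell,(j+1)\ell)$ occupied by $S$. The integral in \eqref{defect} is at least $\ell^2\Gamma$, where $\Gamma=\sum_j\pi_j(1-\pi_{j+1})$. Suppose that $\Gamma<\frac14$, and let $j_0$ be the first index with $\pi_{j_0}\ge\frac12$. By induction, $\pi_j\ge\frac12$ for all $j\ge j_0$. Consequently,
\[
\sum_{j\le j_0-2}\pi_j+\sum_{j\ge j_0+1}(1-\pi_j)\le2\Gamma<\tfrac12 .
\]
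Adding $\pi_{j_0-1}+(1-\pi_{j_0})<1$, we find $|S\triangle(j_0\ell,\infty)|<\frac32\ell$. It follows that $|g(v)-j_0\ell|<\frac32\ell$, and so $|S\triangle(g(v),\infty)|<3\ell=q/2$. This contradiction shows that $\Gamma\ge\frac14$, which proves \eqref{defect}.

(iv) For $z\in\R$, set $\Xi(z)=\int\sigma(v(t),w(t+z))\,dt-\sigma_{ab}|z-\gamma|$. By \eqref{flux}, for $z>0$,
\[
\tau_z(v,w)=\Xi(z)+2\sigma_{ab}(\gamma-z)_+,\qquad\tau_z(w,v)=\Xi(-z)+2\sigma_{ab}(-\gamma-z)_+ .
\]
Together with (ii), this gives
\[
G_r(v,w)=2\sigma_{ab}\Psi_r(\gamma)+\frac12\int_\R\Xi\,k_r\,dz,\qquad\int_\R|\Xi|\,k_r\,dz\lesssim E_r(v,w).
\]
The translations replace $\gamma$ by $\gamma+\beta$ and $\Xi$ by $\Xi(\cdot-\beta)$. Since $|(\log k_r)'|\lesssim1/r$, we have $|k_r(z+\beta)-k_r(z)|\lesssim|\beta|r^{-1}k_r(z)$. So the integral term changes by at most $C|\beta|r^{-1}E_r(v,w)$. For the first term, use Taylor's formula, (ii), and the bounds
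\[
0\le2\Psi_r''\le r^{-N-s},\qquad\big|2\Psi_r'(\gamma)-\gamma r^{-N-s}\big|=\Big|\int_0^\gamma\big(k_r(z)-k_r(0)\big)dz\Big|\lesssim r^{-1}\Psi_r(\gamma).\qedhere
\]
\end{proof}

Parts (i) and (ii) imply that, for any $\gamma,\gamma'\in\R$,
\begin{equation}\label{crude}
E_r(v,w)\lesssim r^{-N-s}(\gamma^2+\gamma'^2)+r^{-n-s}\big(\sd(v,w_\gamma)+\sd(w,w_{\gamma'})\big).
\end{equation}

\subsection{The energy estimate}

Until the end of Section~\ref{sec5}, the pair $(a,b)$ is stable. We consider partitions such that
\begin{equation}\label{small}
u\text{ is a $\Lambda$-minimizer in }B_4,\qquad T(u;0,1,e_N)+\Lambda\le\ve .
\end{equation}
Here $\ve\in(0,1)$ is so small that the number $H$ defined by $c_0H^N=5^{N+s}\ve$ is at most $\frac14$. Since $|\{u\ne u_0\}\cap B_4|\le c_0H^N$, Lemma~\ref{clear} on balls of radius $H$ gives
\begin{equation}\label{height}
u=u_0\ \text{ in }B_3\cap\{|t|\ge H\},\qquad\Sigma(u)\cap B_3\subset\{|t|<H\}.
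\end{equation}

For $R\in[1,2]$, let $u^R$ equal $u$ in $D_R\times(-1,1)$ and $u_0$ elsewhere. For $x\in D_2$, let $g(x)$ and $q(x)$ be the height and the defect of the profile $u^2_x$. Then
\begin{equation}\label{size}
|g|\le H,\qquad q\le2H,\qquad\int_{D_2}|g|\,dx\le\sd(u^2,u_0)\lesssim\ve .
\end{equation}
The quantity to be estimated is
\[
Z(R)=\iint_{D_R\times D_R}E_{|x-y|}(u^2_x,u^2_y)\,dx\,dy .
\]
By the energy bound in Lemma~\ref{clear}, $Z(R)\le\cI(u^R)\le C$.

\begin{lemma}\label{lower}
Assume \eqref{small}, and let $R\in[1,2]$ and $H\le\ell\le1$. Then
\begin{gather}
\int_{D_R}q\,dx\lesssim H^sZ(R),\label{qbound}\\
\iint_{\{x,y\in D_R,\ |x-y|<\ell\}}|g(x)-g(y)|^2\,dx\,dy\lesssim\ell^{N+s}Z(R),\label{osc}\\
\int_{D_R}g^2\,dx\lesssim\ell^{1+s}Z(R)+\ell^{-n}\ve^2 .\label{gbound}
\end{gather}
If $\lambda\in(0,1)$, $v=u^R$ outside $D_{R-\lambda}\times(-\frac12,\frac12)$ and $\cI(v)<\infty$, then
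\begin{equation}\label{almost}
\cJ(u^R)\le\cJ(v)+C\lambda^{-N-s}\ve\,\sd(v,u^R).
\end{equation}
\end{lemma}

\begin{proof}
We use that $|D_R\cap D_r(x)|\ge cr^n$ for $x\in D_R$ and $r\le1$. By Lemma~\ref{pair}(iii), the integral of $E_{|x-y|}(u^2_x,u^2_y)$ over $y\in D_R\cap D_{q(x)}(x)$ is at least $cq(x)^{1-s}\ge cH^{-s}q(x)$. This proves \eqref{qbound}.

For $r\le\ell$ and $|\gamma|\le2\ell$ we have $\Psi_r(\gamma)\ge c\ell^{-N-s}\gamma^2$. So \eqref{osc} follows from Lemma~\ref{pair}(ii). To obtain \eqref{gbound}, integrate
\[
g(x)^2\le|g(x)-g(y)|^2+2|g(x)||g(y)|
\]
over the set in \eqref{osc} and use \eqref{size}.

For \eqref{almost}, apply to $u$ the modification that turns $u^R$ into $v$, and use \eqref{min} and \eqref{far}. If $v(X)\ne u^R(X)$ and $u(Y)\ne u^R(Y)$, then $u(Y)\ne u_0(Y)$ and $|X-Y|\ge c\lambda(1+|Y|)$. Hence the error in \eqref{far} is at most $C\lambda^{-N-s}T(u;0,1,e_N)\,\sd(v,u^R)$.
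\end{proof}

The small factor $H^s$ in \eqref{qbound} is what allows us to cut $u$ along a cylinder and continue it by a graph.

\begin{lemma}[Caccioppoli inequality]\label{cacc}
Under \eqref{small}, we have
\[
Z(1)+\int_{D_1}(g^2+q)\,dx\le C\ve^2 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lower}, it suffices to bound $Z(1)$. Fix $1\le\rho_1<\rho_2\le2$, and put $\lambda=(\rho_2-\rho_1)/5$ and $r_j=\rho_1+j\lambda$. Let $U=u^{\rho_2}$. In this proof $g$ and $q$ are set equal to zero outside $D_{\rho_2}$, and $r=|x-y|$.

By averaging, we can choose $\rho\in(r_2,r_3)$ with
\begin{equation}\label{good}
\int q(x)\,\big||x|-\rho\big|^{-s}dx\lesssim\lambda^{-s}\int q\,dx .
\end{equation}
Take $\lambda^{-1}$-Lipschitz functions $\zeta,\eta:\R^n\to[0,1]$ such that $\zeta=0$ in $D_{r_1}$, $\zeta=1$ outside $D_{r_2}$, $\eta=1$ in $D_{r_3}$ and $\eta=0$ outside $D_{r_4}$. We split $U$ into an inner and an outer partition:
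\[
V_x=\begin{cases}U_x,&|x|<\rho,\\ w_{\eta(x)g(x)},&|x|\ge\rho,\end{cases}
\qquad
W_x=\begin{cases}w_{\zeta(x)g(x)},&|x|<\rho,\\ U_x,&|x|\ge\rho.\end{cases}
\]
Define
\begin{align*}
\mathcal R(x,y)&=G_r(V_x,V_y)+G_r(W_x,W_y)-G_r(U_x,U_y),\\
\mathcal E(x,y)&=E_r(V_x,V_y)+E_r(W_x,W_y)+E_r(U_x,U_y),
\end{align*}
so that $|\mathcal R|\lesssim\mathcal E$. We also abbreviate
\[
\mathcal L=\lambda^{-1-s}\int g^2\,dx+\lambda^{-s}\int q\,dx .
\]

\paragraph{Estimate for distant pairs.}
Each of $U_x,V_x,W_x$ is within distance $q(x)$ of a step $w_\gamma$ with $|\gamma|\le|g(x)|$. Hence \eqref{crude} gives
\begin{equation}\label{distant}
\iint_{\{r\ge\lambda\}}\mathcal E\,dx\,dy\lesssim\mathcal L .
\end{equation}

\paragraph{Estimate for nearby pairs.}
Let $\mathcal X$ be the set of pairs $(x,y)$ with exactly one point in $D_\rho$. We claim that
\begin{equation}\label{nearby}
\mathcal E(x,y)\lesssim E_r(U_x,U_y)+\lambda^{-2}r^{2-N-s}g(y)^2+r^{-n-s}\big(q(x)+q(y)\big)1_{\mathcal X}(x,y).
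\end{equation}
Consider $V$. If $x,y\in D_\rho$, then $E_r(V_x,V_y)=E_r(U_x,U_y)$. If $x,y\notin D_\rho$, then Lemma~\ref{pair}(ii) and \eqref{psi} give
\begin{align*}
E_r(V_x,V_y)=\Psi_r\big(\eta(x)g(x)-\eta(y)g(y)\big)
&\lesssim\Psi_r\big(g(x)-g(y)\big)+\lambda^{-2}r^{2-N-s}g(y)^2\\
&\le E_r(U_x,U_y)+\lambda^{-2}r^{2-N-s}g(y)^2 .
\end{align*}
If $(x,y)\in\mathcal X$, then $\eta=1$ at the inner point. We replace the profile there by the step of the same height, using Lemma~\ref{pair}(i), and argue as before. The argument for $W$ is the same, because $\zeta=1$ outside $D_\rho$. This proves \eqref{nearby}.

By \eqref{good}, the last two terms of \eqref{nearby} have integral at most $C\mathcal L$ over $\{r<\lambda\}$. In particular, $\cI(V)$ and $\cI(W)$ are finite.

Now let $r<\lambda$. If one of $x,y$ lies in $D_{\rho_1}$, then $V=U$ and $W=w_0$ at both points. If one lies outside $D_{\rho_2}$, then $V=w_0$ and $W=U$ at both points. In either case $\mathcal R(x,y)=0$. So only pairs in the annulus $D_{\rho_2}\setminus D_{\rho_1}$ contribute, and with \eqref{distant} we obtain
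\begin{equation}\label{split}
\cJ(V)+\cJ(W)-\cJ(U)=\iint\mathcal R\,dx\,dy\le C\big(Z(\rho_2)-Z(\rho_1)+\mathcal L\big).
\end{equation}

\paragraph{Filling the hole.}
Stability, in the form \eqref{qc}, gives $\cJ(V)\ge\delta\cI(V)\ge\delta Z(\rho_1)$. By \eqref{size}, $\sd(W,U)\lesssim\ve$. Thus minimality, in the form \eqref{almost}, gives $\cJ(U)-\cJ(W)\le C\lambda^{-N-s}\ve^2$. Inserting both in \eqref{split}, we get
\[
Z(\rho_1)\le C_*\big(Z(\rho_2)-Z(\rho_1)\big)+C_*\mathcal L+C\lambda^{-N-s}\ve^2 .
\]
Let $\kappa\in(0,1)$, and suppose first that $H\le\kappa\lambda$. Lemma~\ref{lower} with $\ell=\kappa\lambda$ yields
\[
\mathcal L\lesssim\kappa^sZ(\rho_2)+\kappa^{-n}\lambda^{-N-s}\ve^2 .
\]
We fix $\kappa$ so small that the first term contributes at most $\frac12Z(\rho_2)$ to $C_*\mathcal L$. Then
\[
Z(\rho_1)\le\frac{C_*+\frac12}{C_*+1}\,Z(\rho_2)+C\lambda^{-2N}\ve^2 .
\]
The same inequality holds if $H>\kappa\lambda$, since in that case
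\[
Z(\rho_1)\le C\lesssim(H/\lambda)^{2N}\lesssim\lambda^{-2N}\ve^2 .
\]
Lemma~\ref{iter}(i) completes the proof.
\end{proof}

\section{Improvement of flatness}\label{sec5}

\subsection{Recursive estimates}

We first show that normalized heights converge to a solution of the linear equation.

\begin{lemma}\label{harmonic}
Let $u_k$ satisfy \eqref{small} with constants $\Lambda_k$ and $\ve_k\to0$, and let $g_k$ be the corresponding heights. Along a subsequence, $g_k/\ve_k\to f$ in $L^2(D_{1/2})$, where $\|f\|_{C^{1,\beta}(D_{1/4})}\le C(N,s,\sigma,\beta)$ for every $\beta\in(0,s)$.
\end{lemma}

\begin{proof}
Let $f_k=1_{D_1}g_k/\ve_k$. By Lemma~\ref{cacc}, a subsequence converges weakly in $L^2(\R^n)$ to some $f$, which vanishes outside $D_1$ and has $\|f\|_{L^2}\le C$. Fix $\ell<\frac12$. For large $k$, estimate \eqref{osc} shows that $f_k$ is within $C\ell^{(1+s)/2}$ in $L^2(D_{1/2})$ of its averages over the balls $D_\ell(x)$. These averages converge strongly. As $\ell$ is arbitrary, $f_k\to f$ in $L^2(D_{1/2})$.

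Let $\phi\in C_c^\infty(D_{1/2})$ and $U=u_k^1$, and put $v(x,t)=U(x,t-\ve_k\phi(x))$. The change of variables is bi-Lipschitz, so $v$ has finite energy. For large $k$ it is admissible in \eqref{almost} with $R=1$ and $\lambda=\frac12$. Comparing each profile with the step of the same height, we find
\[
\sd(v,U)\le\ve_k\|\phi\|_{L^1}+2\int_{D_1}q_k\,dx\le\ve_k\|\phi\|_{L^1}+C\ve_k^2 .
\]
Therefore
\begin{equation}\label{below}
\cJ(v)-\cJ(U)\ge-C\ve_k^2\|\phi\|_{L^1}-C\ve_k^3 .
\end{equation}

Only pairs with a point in $D_{1/2}$ are affected by the variation. By Lemma~\ref{cacc} and \eqref{crude}, the integral of $E_{|x-y|}(U_x,U_y)$ over these pairs is at most $C\ve_k^2$. For large $k$ we may apply Lemma~\ref{pair}(iv) in \eqref{columns}, and we obtain
\begin{equation}\label{above}
\cJ(v)-\cJ(U)\le2\sigma_{ab}\ve_k^2\int f_kL\phi\,dx+C\ve_k^2[\phi]^2+C\ve_k^3\|\nabla\phi\|_{L^\infty},
\end{equation}
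where $[\phi]^2=\iint|\phi(x)-\phi(y)|^2|x-y|^{-N-s}dx\,dy$. Here the term linear in $\phi$ is absolutely integrable, because all other terms in Lemma~\ref{pair}(iv) are. It takes the stated form by symmetry.

We combine \eqref{below} and \eqref{above}, divide by $\ve_k^2$ and let $k\to\infty$:
\[
\int fL\phi\,dx\ge-C\|\phi\|_{L^1}-C[\phi]^2 .
\]
Replacing $\phi$ by $\pm\lambda\phi$ and letting $\lambda\downarrow0$ gives $|\int fL\phi\,dx|\le C\|\phi\|_{L^1}$. Lemma~\ref{linear} now applies.
\end{proof}

\begin{lemma}\label{decay}
Let $\alpha\in(0,s)$. There are $\theta\in(0,\frac12)$ and $\ve_1,C_1>0$ with the following property. If \eqref{small} holds with $\ve\le\ve_1$ and $Q\in\Sigma(u)\cap B_{1/8}$, then there are a point $X_1$ and a unit vector $\nu_1$ such that
\[
|Q-X_1|<\theta/8,\qquad|X_1\cdot e_N|+|\nu_1-e_N|\le C_1\ve,\qquad T(u;X_1,\theta,\nu_1)+\Lambda\theta^s\le\theta^\alpha\ve .
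\]
\end{lemma}

\begin{proof}
Fix $\beta=(\alpha+s)/2$. The constants $C$ below do not depend on $\theta$, on $C_1$ or on the sequence, and we choose $\theta$ and $C_1$ in terms of them. Suppose that the conclusion fails for $u_k$, $\Lambda_k$ and $Q_k=(x_k,t_k)$, with $\ve_k\to0$. Let $f$ be given by Lemma~\ref{harmonic}, and let $l_k$ be its first order Taylor polynomial at $x_k$.

We take $X_1=(x_k,\ve_kf(x_k))$, and we let $\nu_1$ be the upward normal of the hyperplane $\{t=\ve_kl_k(x)\}$. The first inequality holds for large $k$ by \eqref{height}. The second holds if $C_1$ is large enough.

For the third, we split the integral defining $T$. In the cylinder $D_{1/4}\times(-1,1)$, the set $\{u_k\ne u_{X_1,\nu_1}\}$ meets the vertical line over $y$ in measure at most $q_k(y)+|g_k(y)-\ve_kl_k(y)|$. By Lemmas~\ref{cacc} and~\ref{harmonic}, the cylinder therefore contributes at most
\[
C\ve_k\theta^s\int_{\R^n}\frac{|y-x_k|^{1+\beta}}{(\theta+|y-x_k|)^{N+s}}\,dy+o(\ve_k)\le C\theta^\beta\ve_k+o(\ve_k).
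\]
Outside the cylinder we have $|Y-X_1|\ge c(1+|Y|)$. Comparing both partitions with $u_0$, we bound this part by
\[
C\theta^s\Big(T(u_k;0,1,e_N)+\ve_k\int_{\R^n}\frac{|l_k(y)|}{(1+|y|)^{N+s}}\,dy\Big)\le C\theta^s\ve_k .
\]
Hence $T(u_k;X_1,\theta,\nu_1)+\Lambda_k\theta^s\le C\theta^\beta\ve_k+o(\ve_k)$. With $\theta$ chosen so that $C\theta^\beta<\theta^\alpha$, this is a contradiction.
\end{proof}

\subsection{Regularity estimate}

\begin{proof}[Proof of Theorem~\ref{thm1}(i)]
\underline{Step 1.} Assume first that \eqref{small} holds with a sufficiently small $\ve\le\ve_1$, and let $Q\in\Sigma(u)\cap B_{1/8}$. Put $r_k=\theta^k$, $X_0=0$ and $\nu_0=e_N$. Applying Lemma~\ref{decay} repeatedly, after rescaling and rotating, we find $X_k$ and $\nu_k$ with
\begin{gather*}
|Q-X_k|<r_k/8,\qquad T(u;X_k,r_k,\nu_k)+\Lambda r_k^s\le\ve r_k^\alpha,\\
r_k^{-1}|(X_{k+1}-X_k)\cdot\nu_k|+|\nu_{k+1}-\nu_k|\le C_1\ve r_k^\alpha .
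\end{gather*}
Thus $\nu_k$ converges to some $\nu(Q)$, and $|\nu_k-\nu(Q)|\lesssim\ve r_k^\alpha$. The numbers $h_k=(Q-X_k)\cdot\nu_k$ tend to zero and satisfy $|h_{k+1}-h_k|\lesssim\ve r_k^{1+\alpha}$. Hence $|h_k|\lesssim\ve r_k^{1+\alpha}$. It follows that
\begin{equation}\label{campanato}
|\{u\ne u_{Q,\nu(Q)}\}\cap B_r(Q)|\lesssim\ve r^{N+\alpha}\quad(0<r\le1),\qquad|Q\cdot e_N|+|\nu(Q)-e_N|\lesssim\ve .
\end{equation}

\underline{Step 2.} Let $Q,Q'\in\Sigma(u)\cap B_{1/8}$ and $r=|Q-Q'|$. By \eqref{campanato}, the flat partitions attached to $Q$ and $Q'$ differ in $B_r(Q)\subset B_{2r}(Q')$ on a set of measure at most $C\ve r^{N+\alpha}$. For two half-spaces this implies
\begin{equation}\label{whitney}
|\nu(Q)-\nu(Q')|\lesssim\ve|Q-Q'|^\alpha,\qquad|(Q-Q')\cdot\nu(Q')|\lesssim\ve|Q-Q'|^{1+\alpha}.
\end{equation}
For small $\ve$, a vertical line therefore meets $\Sigma(u)\cap B_{1/8}$ at most once.

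Let $x\in D_{1/10}$. By \eqref{height}, the segment $\{x\}\times(-1,1)$ starts in phase $a$ and ends in phase $b$. As $u$ is locally constant off $\Sigma(u)$, the segment meets $\Sigma(u)$, and by \eqref{height} it can do so only in $B_{1/8}$. Hence the interface in $D_{1/10}\times(-1,1)$ is a graph. Its $C^{1,\alpha}$ norm is at most $C\ve$ by \eqref{campanato} and \eqref{whitney}. By connectedness, $u=a$ below it and $u=b$ above it.

\underline{Step 3.} Let now $u$ be as in the theorem. For $X=(x,0)$ with $|x|\le\frac12$, and for $r<\frac18$,
\[
T(u;X,r,e_N)+r^s\le r^{-N}\ve_0+Cr^s .
\]
We fix $r$, and then $\ve_0\le c_0r^N$, so that Steps 1 and 2 apply to $u(X+r\,\cdot)$. The resulting graphs describe $u$ in $D_{1/2}\times(-r,r)$. In the rest of $B_{1/2}$ we have $u=u_0$ by Lemma~\ref{clear}.
\end{proof}

\section{Unstable and critical cases}\label{sec6}

\begin{proof}[Proof of Theorem~\ref{thm1}(ii)]
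Suppose that there are $1$-minimizers in $B_1$ converging a.e.\ in $B_1$ to $u_0$. We redefine them to be $u_0$ outside $B_1$. By \eqref{far} and Lemma~\ref{compact}, $u_0$ is a $C$-minimizer in $B_{1/2}$.

Take a profile with $J(w)<0$. For small $\lambda$, let $v_x=w(\cdot/\lambda)$ for $x\in D_{1/4}$ and $v_x=w_0$ otherwise. By \eqref{crude}, $|G_r|\le C(w)\lambda r^{-n-s}$ for any two of these profiles, and $|x-y|^{-n-s}$ is integrable on $D_{1/4}\times D_{1/4}^c$. Since $\int_{\R^n}k_{|y|}(z)\,dy=cz^{-1-s}$, formula \eqref{columns} gives
\[
\cJ(v)=c\,|D_{1/4}|\,\lambda^{1-s}J(w)+O(\lambda).
\]
As $\sd(v,u_0)=O(\lambda)$, this contradicts \eqref{min} for small $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}(iii)]
Here $J\ge0$, and $J(w)=0$ for some $w$ which is not a step. Let $u(x,t)=w(t/\lambda)$. Integrating the kernel in the horizontal variables shows that $u$ has finite energy in every ball.

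Let $v=u$ outside a ball $B$, with $P(v;B)<\infty$. Each slice $u^{Y,\omega}$ is a translated and dilated copy of $w$, so $J(u^{Y,\omega})=0$. Slicing \eqref{energy} as in \eqref{slice}, we get
\[
P(v;B)-P(u;B)=\int_{\{|\omega|=1,\ \omega_N>0\}}\int_{\omega^\perp}\big[J(v^{Y,\omega})-J(u^{Y,\omega})\big]dY\,d\omega\ge0 .
\]
Thus $u$ is a minimizer. Since $w$ is not a step, its interface has at least two points. It remains to take $\lambda$ small.
\end{proof}

For almost minimizers, the failure of the flatness theorem can produce a large singular set.

\begin{proposition}\label{fat}
Let $\sigma$ satisfy the triangle inequality, with $\sigma_{ab}=\sigma_{ac}+\sigma_{cb}$ for three distinct phases. Then, for some $\Lambda$, there is a $\Lambda$-minimizer in $\R^N$ with $\cH^{N-1}(\Sing(u))>0$.
\end{proposition}

\begin{proof}
Choose $0\le h\in C_c^\infty(\R^n)$ such that $\partial\{h>0\}$ has positive measure. Let $u=a$ for $t<0$, $u=c$ for $0<t<h(x)$, and $u=b$ for $t>h(x)$. Three phases meet every neighbourhood of each point of $\partial\{h>0\}\times\{0\}$, so these points are singular.

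To verify \eqref{min}, we use the calibration of \cite{Ca}. Let $\varphi(x,t)$ be $t$ or $t-h(x)$, and let $S=\{\varphi>0\}$. Comparing the level set of $\varphi$ through $X$ with its tangent hyperplane, we have
\[
\Big|\int_{\{|X-Y|>\rho\}}\frac{\operatorname{sgn}(\varphi(X)-\varphi(Y))}{|X-Y|^{N+s}}\,dY\Big|\le C(h)\qquad\text{for all $X$ and $\rho>0$.}
\]
For any set $S'$,
\[
|1_{S'}(X)-1_{S'}(Y)|\ge\operatorname{sgn}(\varphi(X)-\varphi(Y))\,\big(1_{S'}(X)-1_{S'}(Y)\big),
\]
with equality for $S'=S$. We subtract the equality from the inequality, integrate over $|X-Y|>\rho$ and let $\rho\to0$. This shows that $S$ is a $C(h)$-minimizer of the fractional perimeter $\operatorname{Per}_s(S;A)=\frac12\iint_{C_A}|1_S(X)-1_S(Y)|\,d\mu$.

Let $f(j)=\min\{\sigma_{aj},\sigma_{ab}\}$. Then $\sigma_{ij}\ge|f(i)-f(j)|$, with equality on $\{a,b,c\}$. Hence
\[
P(v;A)\ge\int_0^{\sigma_{ab}}\operatorname{Per}_s(\{f(v)>\lambda\};A)\,d\lambda
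\]
for every $v$, with equality for $v=u$. The level sets of $f(u)$ are the two sets $S$ above, and so \eqref{min} holds with $\Lambda=\sigma_{ab}C(h)$.
\end{proof}

\section{Partial regularity}\label{sec7}

\begin{proof}[Proof of Theorem~\ref{thm3}]
\underline{Step 1.} At a regular point, $u$ satisfies \eqref{flat} at small scales after a rotation. The corresponding pair is not critical, so it is stable by Theorem~\ref{thm1}(ii). Part (i) then gives the $C^{1,\alpha}$ regularity.

The same argument applies along sequences. Let $u_k$ and $u$ be $\Lambda$-minimizers with $u_k\to u$ a.e., and let $X\notin\Sing(u)$. By Theorem~\ref{thm1} or Lemma~\ref{clear}, there is a fixed ball around $X$ in which, for large $k$, the interfaces $\Sigma(u_k)$ have no singular points and have uniformly bounded area. In particular, limits of singular points are singular.

\underline{Step 2.} We use Federer's dimension reduction \cite{Fe}. Suppose that $\cH^\kappa(\Sing(u))>0$ for some $\kappa>N-2$. At $\cH^\kappa$-almost every singular point, the upper density of $\Sing(u)$ with respect to the Hausdorff content $\cH^\kappa_\infty$ is positive. By Lemma~\ref{compact} and Step 1, a suitable blow-up at such a point is a minimizer in $\R^N$ whose singular set has positive $\cH^\kappa$ measure. After a second blow-up we may assume, by Theorem~\ref{mono}, that it is homogeneous.

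Suppose that this minimizer is invariant under translations along a subspace $V$ with $\dim V\le N-2$. As $\cH^\kappa(V)=0$, we may blow up in the same way at a point $X\notin V$. The new minimizer is homogeneous and invariant along $V+\R X$. After finitely many steps we reach a homogeneous minimizer depending on at most one variable. It is constant or flat, and so has no singular points. This contradiction proves the dimension bound.

Let $N=2$ and $\Lambda=0$, and suppose that singular points $X_k\ne X$ converge to $X\in\Omega$. Theorem~\ref{mono} is a local statement, valid for radii less than the distance from $X$ to $\partial\Omega$. So a blow-up at the scales $|X_k-X|$ is homogeneous. By Step 1 it has a singular point on the unit circle, hence a singular ray, which contradicts the dimension bound.

\underline{Step 3.} We claim that there is $M=M(N,s,\sigma)$ with the following property. For every $1$-minimizer $u$ in $B_4$, there are finitely many balls $B_{r_i}(X_i)$, with $|X_i|\le1$ and $r_i\le\frac12$, such that
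\begin{equation}\label{cover}
\sum_ir_i^{N-1}\le\frac12,\qquad\cH^{N-1}\Big(\Sigma(u)\cap\overline B_1\setminus\bigcup_iB_{r_i}(X_i)\Big)\le M .
\end{equation}
Suppose that this fails for $u_k$ with $M=k$. We make $u_k$ equal to a fixed phase outside $B_3$. By \eqref{far} and Lemma~\ref{compact}, a subsequence converges to a $C$-minimizer $u$ in $B_2$. By Step 2, the compact set $\Sing(u)\cap\overline B_1$ can be covered by finitely many admissible balls satisfying the first condition in \eqref{cover}. The rest of $\overline B_1$ is covered by finitely many of the balls from Step 1. There the areas of $\Sigma(u_k)$ remain bounded, a contradiction.

We now apply \eqref{cover} to each $u(X_i+r_i\,\cdot)$ and iterate. The parts of the interface removed in this process have total measure at most $M\sum_{j\ge0}2^{-j}=2M$. For every $j$, what remains is covered by balls with $\sum r^{N-1}\le2^{-j}$, so it is $\cH^{N-1}$-null. Hence $\cH^{N-1}(\Sigma(u)\cap B_1)\le2M$, and \eqref{area} follows by scaling.
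\end{proof}

\end{document}
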